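\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newcommand{\DoF}{\mathrm{DoF}}
\newcommand{\sDoF}{\overline{\mathrm{DoF}}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\def\QED{\mbox{\rule[0pt]{1.5ex}{1.5ex}}}
\def\proof{\noindent{\it Proof: }}

\title{Antenna Reduction and a Short Proof for the Degrees of Freedom of the Three-User MIMO Interference Channel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Wang, Gou and Jafar that the three-user $M_T\times M_R$ MIMO interference channel has $\min\big(\frac{M}{2-1/\kappa},\frac{N}{2+1/\kappa}\big)$ spatially-normalized degrees of freedom (DoF) per user. Here $M=\min(M_T,M_R)$, $N=\max(M_T,M_R)$ and $\kappa=\lceil M/(N-M)\rceil$. We also recover their information theoretic outer bound for all antenna numbers and their exact criterion for the feasibility of linear interference alignment.

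Achievability is proved by induction. The pairs of vectors that align at the receivers of an $M\times N$ network define a $(2M-N)\times M$ network, whose interference spaces supply the signal spaces of the original. This step works for arbitrary matrices, and it replaces the construction of alignment chains, the proof of their independence and the treatment of rounding. The outer bound applies the replication idea of Yuan, Sun and Jafar to a block matrix of Bresler, Cartwright and Tse. It adds two entropy inequalities, which are the same for all $M_T,M_R$.
\end{abstract}

\section{Introduction}

The degrees of freedom of a wireless network measure the growth of its capacity with the logarithm of the signal-to-noise ratio. Among interference channels, three users are the fewest for which this growth depends on interference alignment. Wang, Gou and Jafar \cite{WGJ} found that the answer for three users with $M_T$ antennas per transmitter and $M_R$ per receiver has infinitely many linear pieces. Their proof treats several families of antenna ratios separately, and treats $M_T<M_R$ and $M_T>M_R$ by different converse arguments.

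This paper proves the same result with two short arguments.
\begin{enumerate}
\item {\bf Antenna reduction:} {\it An alignment problem is solved by solving a smaller problem of the same form. After finitely many reductions nothing is left to align.}
\item {\bf Independent copies along a line:} {\it When independent copies of the codewords are placed along a line, the interference is described by one block bidiagonal matrix. Its rank gives the outer bound.}
\end{enumerate}
The first is the main contribution. The second combines two known ideas, as explained next. The proofs use only elementary linear algebra, Fano's inequality and standard facts about entropy and point-to-point Gaussian channels.

\section{Background}\label{sec:background}

\subsection{DoF of MIMO Interference Channels}

Jafar and Fakhereddin \cite{JF} determined the DoF for two users. Cadambe and Jafar \cite{CJ} solved the three-user case with $M_T=M_R$ by an eigenvector construction, which we reuse for one boundary case. The general three-user outer bound of \cite{WGJ} rests on a layer-by-layer change of basis and on recursively defined genie signals, whose number grows with $\kappa$. The genie chains of Wang, Sun and Jafar \cite{WSJ} and the genie trees of Liu and Yang \cite{LY} extend this approach to larger networks. The result of \cite{LY} includes the three-user theorem.

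Yuan, Sun and Jafar \cite{YSJ} introduced a simpler kind of outer bound. They replicate the users and let the replicas cooperate in two groups, which reduces the converse to a rank computation.

{\it Example: For the three-user $2\times3$ channel, \cite[Section 5.1]{YSJ} obtains the bound of $6/5$ DoF per user from five replicas of the network and the nonsingularity of an $18\times18$ matrix.}

Our outer bound is a replication bound in this sense. We arrange the copies so that one rank computation covers all $M_T,M_R$, and we prove the required entropy inequalities directly.

\subsection{Feasibility of Linear Interference Alignment}

Gomadam et al.\ \cite{GCJ} posed the feasibility question and exploited its invariance under exchanging transmitters and receivers. For three symmetric users it was settled in \cite{WGJ} and, independently, by Bresler, Cartwright and Tse \cite{BCT11,BCT14}, whose converse concerns linear schemes. Amir et al.\ \cite{AEN} independently obtained achievability in the critical case $M+N=4d$. From \cite{BCT11,BCT14} we take the form (\ref{eq:family}) of the answer and Lemma \ref{lem:rank}, including the test matrices used to prove it. We shorten that proof by writing down the kernel.

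The achievability proofs of \cite{WGJ,BCT11,BCT14} build the signal spaces from chains of aligned vectors. They must choose how many chains of each length to use, correct for divisibility, and show that the vectors contributed by different chains are independent for generic channels. Antenna reduction needs none of these steps.

The operation behind it, replacing a space by the kernel of the maps into it, is the reflection of Bernstein, Gelfand and Ponomarev \cite{BGP} from the theory of quiver representations. The same decrease in antenna numbers occurs in the rank computation of \cite{BCT11}, and a similar one in the onion peeling converse of \cite{WGJ}. We are not aware of an earlier use of it to prove achievability as in Lemma \ref{lem:reduce}.

\section{System Model and Metrics}

We use the model of \cite{WGJ}. At time $t$, Receiver $k\in\{1,2,3\}$ observes
\[
Y_k(t)=\sum_{i=1}^3\bH_{ki}X_i(t)+Z_k(t).
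\]
The input $X_i(t)\in\C^{M_T}$ has average power at most $\rho$, and the noise is i.i.d.\ $\mathcal{CN}(0,\mathbf I)$. The entries of the $M_R\times M_T$ matrices $\bH_{ki}$ are independent with continuous distributions. They are known everywhere and held constant; time variation is discussed at the end of Section \ref{sec:outer}. A nonzero polynomial in these entries is almost surely nonzero.

Transmitter $k$ has an independent message of rate $R_k$ for Receiver $k$. With $R_\Sigma(\rho)$ denoting the sum capacity, the DoF per user and their spatial normalization are
\[
\DoF(M_T,M_R)=\limsup_{\rho\to\infty}\frac{R_\Sigma(\rho)}{3\log\rho},
\qquad
\sDoF(M_T,M_R)=\max_{q\in\mathbb Z^+}\frac{\DoF(qM_T,qM_R)}{q}.
\]
An integer demand $d$ is \emph{feasible with linear interference alignment} if there are matrices $\mathbf V_k\in\C^{M_T\times d}$ and $\mathbf U_k\in\C^{M_R\times d}$ with
\begin{equation}\label{eq:ia}
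\mathbf U_k^T\bH_{ki}\mathbf V_i=\mathbf 0\quad(i\ne k),
\qquad
\det(\mathbf U_k^T\bH_{kk}\mathbf V_k)\neq0 .
\end{equation}
Each user then has a nonsingular, interference-free $d\times d$ channel and achieves $d$ DoF with no extension in time, frequency or space.

{\it Notation:} We write $M=\min(M_T,M_R)$, $N=\max(M_T,M_R)$ and $x^+=\max(x,0)$. User indices on channel matrices, rates and signal spaces are read modulo $3$.

\section{Main Results}

The four statements in this section are due to \cite{WGJ}. They involve the following quantity.

\begin{definition}
With $\kappa=\lceil M/(N-M)\rceil$, and $\kappa=\infty$ if $M=N$, let
\[
\DoF^\star=\min\left(\frac{M}{2-1/\kappa},\ \frac{N}{2+1/\kappa}\right).
\]
\end{definition}

\begin{lemma}[Outer Bound]\label{lem:out}
For all $M_T,M_R$, almost surely $\DoF\le\DoF^\star$.
\end{lemma}
Sections \ref{sec:prelim} and \ref{sec:outer} contain the proof, which places no restriction on the coding scheme.

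\begin{lemma}[Inner Bound]\label{lem:in}
For all $M_T,M_R$, every positive integer $d\le\DoF^\star$ is almost surely feasible with linear interference alignment.
\end{lemma}
Section \ref{sec:inner} contains the proof.

\begin{theorem}[Spatially-Normalized DoF]
For all $M_T,M_R$, almost surely $\sDoF=\DoF^\star$.
\end{theorem}
\proof Multiplying both antenna numbers by $q$ preserves $\kappa$ and so multiplies $\DoF^\star$ by $q$. Lemma \ref{lem:out} therefore gives $\DoF(qM_T,qM_R)\le q\,\DoF^\star$ for every $q$. Since $\DoF^\star$ is rational, some $q$ makes the right side an integer. For that $q$, Lemma \ref{lem:in} gives equality, and the limit superior is a limit.\hfill\QED

\begin{theorem}[Feasibility of Linear Interference Alignment]
Almost surely, a positive integer $d$ is feasible with linear interference alignment exactly when $d\le\DoF^\star$.
\end{theorem}
\proof Lemma \ref{lem:in} gives sufficiency. A feasible demand satisfies $d\le\DoF$, so Lemma \ref{lem:out} gives necessity.\hfill\QED

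\section{Understanding the Result}

\subsection{One Family of Inequalities}

Both proofs use the fact that $d\le\DoF^\star$ if and only if
\begin{equation}\label{eq:family}
(2p+1)\,d\le\max\big(pN,(p+1)M\big)\qquad\text{for all integers }p\ge0.
\end{equation}
To see this, note that $pN\ge(p+1)M$ exactly when $p\ge\kappa$. In that range (\ref{eq:family}) bounds $d$ by $\frac{p}{2p+1}N$, which increases with $p$ and is smallest at $p=\kappa$. For $p<\kappa$ it bounds $d$ by $\frac{p+1}{2p+1}M$, which decreases with $p$ and is smallest at $p=\kappa-1$. These are the two terms of $\DoF^\star$. If $M=N$, only the second range occurs, and the infimum is $M/2$.

\subsection{Antenna Reduction}

Let $M_T=M$ and $M_R=N$. A receiver that wants $d$ dimensions can tolerate $d+s$ dimensions of interference, where $s=N-2d$. Since $2d$ interfering dimensions are sent, it needs $d-s$ independent pairs of transmit vectors that align. It can choose these from a space of at least $2M-N$ dimensions. Each transmitter must then fit the vectors chosen by its two unintended receivers into $d=(d-s)+s$ dimensions.

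This is the original problem again, with transmitters and receivers exchanged and with the same $s$:
\[
(M,N,d)\ \longrightarrow\ (2M-N,\,M,\,d-s).
\]

{\it Example: The $9\times12$ channel has $\DoF^\star=36/7$. Take $d=5$, so that $s=2$. The reductions are $(9,12,5)\to(6,9,3)\to(3,6,1)$. In the last network, any three beams produce interference spaces of dimension at most $2$. Enlarged to dimension $3$, these are signal spaces for the $6\times9$ network, where they produce at most $5$ dimensions of interference. Those interference spaces in turn give the signal spaces of the $9\times12$ network, with at most $7$ dimensions of interference. Five dimensions remain free.}

The proof of Lemma \ref{lem:reduce} shows that inequality $p$ of (\ref{eq:family}) is what guarantees enough antennas for the remaining streams after $p$ reductions.

\section{DoF Outer Bound: Preliminaries}\label{sec:prelim}

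Place a transmitter and a receiver at every integer, and let Receiver $j$ hear interference from Transmitters $j+1$ and $j+2$ only. For $p\ge1$, select receivers $\cR$ and transmitters $\cT$ as follows:
\[
\begin{array}{lll}
\cR=\{1,\dots,p\},&\cT=\{2,\dots,p+2\}&\text{if }M_T\le M_R,\\[2pt]
\cR=\{1,\dots,p+1\},&\cT=\{3,\dots,p+2\}&\text{if }M_T>M_R.
\end{array}
\]
Thus $|\cR|+|\cT|=2p+1$. Let $\bA$ be the interference matrix from $\cT$ to $\cR$. Its block $(j,i)$ is $\bH_{ji}$ if $i-j\in\{1,2\}$ and zero otherwise. For $p=2$ the two cases are
\[
\bA=\begin{bmatrix}\bH_{12}&\bH_{13}&\mathbf0\\ \mathbf0&\bH_{23}&\bH_{21}\end{bmatrix}
\qquad\text{and}\qquad
\bA=\begin{bmatrix}\bH_{13}&\mathbf0\\ \bH_{23}&\bH_{21}\\ \mathbf0&\bH_{31}\end{bmatrix}.
\]

\begin{lemma}[\cite{BCT11}]\label{lem:rank}
Almost surely $\bA$ has full rank.
\end{lemma}
\proof Minors are polynomials in the channel coefficients, so one example suffices. After transposing in the second case, the matrix is $pN\times(p+1)M$ and block bidiagonal. One of its two diagonals is filled from the three matrices $\bH_{j,j+1}$, and the other from the three matrices $\bH_{j,j+2}$.

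Identify $\C^M$ and $\C^N$ with the polynomials in $z$ of degree less than $M$ and $N$. Let every diagonal block be $f\mapsto f$ and every superdiagonal block be $f\mapsto-z^{N-M}f$. The kernel consists of the tuples
\[
\big(z^{p(N-M)}f,\ \dots,\ z^{N-M}f,\ f\big),\qquad \deg f<M-p(N-M).
\]
Its dimension is $((p+1)M-pN)^+$, so the rank is full.\hfill\QED

\section{Information Theoretic DoF Outer Bound}\label{sec:outer}

We prove Lemma \ref{lem:out} by showing that $d=\DoF$ satisfies (\ref{eq:family}). The case $p=0$ is the single-user bound. Fix $p\ge1$ and a channel for which $\bA$ has full rank. Let $\bA$ have $a$ rows and $b$ columns, so that $\{a,b\}=\{pN,(p+1)M\}$.

Take codes of rates $(R_1,R_2,R_3)$ whose error probability vanishes as the block length $n$ grows. Signals below are blocks of $n$ letters, and matrices act letter by letter. For each integer $j$, let $X_j$ be a copy of the random codeword of User $j\bmod3$ and let $Z_j$ be a copy of the noise, \emph{all mutually independent}. Put
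\[
S_j=\bH_{j,j+1}X_{j+1}+\bH_{j,j+2}X_{j+2}+Z_j,\qquad Y_j=\bH_{jj}X_j+S_j,
\]
and stack $X=(X_i)_{i\in\cT}$ and $Z=(Z_j)_{j\in\cR}$.

Assume $\rho\ge1$, and write $u\lesssim v$ for $u\le v+cn+o(n)$, where $c$ depends only on $p$ and the channel matrices. By the Gaussian maximum entropy bound, a fixed linear function of the codewords with $\ell$ components per letter, plus unit noise, has entropy $\lesssim n\ell\log\rho$. The pair $(X_j,Y_j)$ has the same distribution as in the original channel, so Fano's inequality gives
\begin{equation}\label{eq:fano}
nR_j\lesssim I(X_j;Y_j).
\end{equation}

\emph{Step 1: The receivers.} We have $I(X_j;Y_j)=h(Y_j)-h(S_j)$. Subadditivity and conditioning give
\[
\sum_{j\in\cR}h(S_j)\ \ge\ h\big((S_j)_{j\in\cR}\,\big|\,(X_i)_{i\notin\cT}\big)=h(\bA X+Z).
\]
The receivers in $\cR$ have $a$ antennas in total. Summing (\ref{eq:fano}) over $\cR$ therefore yields
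\begin{equation}\label{eq:rx}
n\sum_{j\in\cR}R_j\ \lesssim\ na\log\rho-h(\bA X+Z).
\end{equation}

\emph{Step 2: The transmitters.} Since $\bA$ has full rank, appending a suitable matrix $\mathbf B$ with $(b-a)^+$ rows produces a matrix with a left inverse $\mathbf L$. Let $\mathbf D=\mathrm{diag}(\bH_{ii})_{i\in\cT}$. With fresh independent unit noises $Z',Z''$, set
\[
E=\begin{bmatrix}\bA X+Z\\ \mathbf BX+Z'\end{bmatrix},\qquad F=\mathbf DX+Z''.
\]
Removing independent interference cannot decrease mutual information, and the $X_i$ are independent. Hence $\sum_{i\in\cT}I(X_i;Y_i)\le I(X;F)$. Also,
\[
I(X;F)\le I(X;E,F)\lesssim h(E)+h(F|E)\le h(E)+h(F-\mathbf{DL}E)\lesssim h(E).
\]
The second inequality holds because $h(E,F|X)$ is the entropy of the noises. The last holds because $X$ cancels from $F-\mathbf{DL}E$, leaving Gaussian noise whose covariance does not depend on $\rho$. Using (\ref{eq:fano}) and $h(E)\le h(\bA X+Z)+h(\mathbf BX+Z')$, we get
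\begin{equation}\label{eq:tx}
n\sum_{i\in\cT}R_i\ \lesssim\ n(b-a)^+\log\rho+h(\bA X+Z).
\end{equation}

\emph{Step 3: The sum.} Add (\ref{eq:rx}) and (\ref{eq:tx}), divide by $n$ and let $n\to\infty$:
\[
\sum_{j\in\cR}R_j+\sum_{i\in\cT}R_i\le\max\big(pN,(p+1)M\big)\log\rho+O(1).
\]
Almost surely this holds for all three cyclic relabelings of the users. Adding the three versions turns each of the $2p+1$ terms on the left into $R_1+R_2+R_3$. Thus
\[
(2p+1)R_\Sigma(\rho)\le3\max\big(pN,(p+1)M\big)\log\rho+O(1),
\]
which gives (\ref{eq:family}) for $d=\DoF$.\hfill\QED

\medskip
{\it Remark:} Suppose instead that the channels are i.i.d.\ in time, with bounded support and bounded density. Condition on them and use the matrices of each time slot for the corresponding letter. Take $\mathbf B$ to consist of fixed rows of the identity, so that the entries of $\mathbf L$ can be taken to be fixed rational functions of the coefficients. The constant $c$ is then controlled by $\mathbb E\log(1+\|\mathbf L\|)$. This is finite because $\log|P|$ is locally integrable for every nonzero polynomial $P$. So the outer bound persists, and the scheme below can be applied slot by slot.

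\section{DoF Achievability}\label{sec:inner}

\subsection{Alignment by Antenna Reduction}

\begin{lemma}\label{lem:reduce}
Let $M,d,s\ge1$ and $\Delta\ge0$ be integers with
\begin{equation}\label{eq:room}
d-ps\le(M-p\Delta)^+\qquad\text{for all integers }p\ge0.
\end{equation}
For any six $(M+\Delta)\times M$ matrices $\bH_{ki}$, $k\neq i$, there are $d$-dimensional subspaces $\cV_1,\cV_2,\cV_3\subseteq\C^M$ such that
\begin{equation}\label{eq:aligned}
\dim\big(\bH_{k,k+1}\cV_{k+1}+\bH_{k,k+2}\cV_{k+2}\big)\le d+s,\qquad k=1,2,3.
\end{equation}
\end{lemma}
\proof Fix $s$ and $\Delta$, and use induction on $d$. The case $p=0$ of (\ref{eq:room}) gives $d\le M$. If $d\le s$, any $d$-dimensional subspaces will do, since $2d\le d+s$.

Let $d>s$, and put $d'=d-s$ and $M'=M-\Delta$. The case $p=1$ gives $M'\ge d'\ge1$. Replacing $p$ by $p+1$ shows that $(M',d')$ satisfies (\ref{eq:room}). For each $k$, the map
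\[
\phi_k:\C^M\times\C^M\to\C^{M+\Delta},\qquad \phi_k(x,y)=\bH_{k,k+1}x+\bH_{k,k+2}y,
\]
has a kernel of dimension at least $2M-(M+\Delta)=M'$. Choose an injective linear map
\begin{equation}\label{eq:G}
\C^{M'}\to\ker\phi_k,\qquad u\mapsto(\bG_{k+1,k}u,\ \bG_{k+2,k}u).
\end{equation}
This defines six matrices $\bG_{ik}$, $i\ne k$, of size $(M'+\Delta)\times M'$. By induction there are $d'$-dimensional subspaces $\cV'_k\subseteq\C^{M'}$ such that each space
\[
\bG_{i,i+1}\cV'_{i+1}+\bG_{i,i+2}\cV'_{i+2}\subseteq\C^M
\]
has dimension at most $d'+s=d$. Since $d\le M$, we can choose a $d$-dimensional subspace $\cV_i\subseteq\C^M$ containing it.

Now $\cV_{k+1}\times\cV_{k+2}$ has dimension $2d$. It contains the image of $\cV'_k$ under (\ref{eq:G}), which has dimension $d'$ and is annihilated by $\phi_k$. Its image under $\phi_k$ therefore has dimension at most $2d-d'=d+s$. This is (\ref{eq:aligned}).\hfill\QED

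\subsection{Proof of Lemma \ref{lem:in}}

Replacing each $\bH_{ki}$ by $\bH_{ik}^T$ and exchanging $\mathbf U_k$ with $\mathbf V_k$ preserves (\ref{eq:ia}). So assume $M_T=M$ and $M_R=N$. Let $d\le\DoF^\star$, $\Delta=N-M$ and $s=N-2d$. Since $d\le N/(2+1/\kappa)$, either $s\ge1$, or $s=0$ and $M=N$. In each case we find $d$-dimensional subspaces satisfying (\ref{eq:aligned}).

\emph{Case $s\ge1$.} Subtracting $pN$ from both sides of (\ref{eq:family}) gives exactly (\ref{eq:room}), so Lemma \ref{lem:reduce} applies.

\emph{Case $s=0$, $M=N$.} Here we follow \cite{CJ}. The channel matrices are almost surely invertible. Let $\cV_1$ be a $d$-dimensional invariant subspace of $\bH_{21}^{-1}\bH_{23}\bH_{13}^{-1}\bH_{12}\bH_{32}^{-1}\bH_{31}$, which exists because complex matrices can be triangularized. Put $\cV_2=\bH_{32}^{-1}\bH_{31}\cV_1$ and $\cV_3=\bH_{23}^{-1}\bH_{21}\cV_1$. The two interfering spaces then coincide at every receiver.

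In both cases the interference occupies at most $d+s=N-d$ dimensions at each receiver. Let the columns of $\mathbf V_k$ be a basis of $\cV_k$, and let the rows of $\mathbf U_k^T$ be $d$ independent linear forms that vanish on the interference at Receiver $k$. This gives the first condition in (\ref{eq:ia}).

These choices involve only the cross channels. Given the cross channels, $\det(\mathbf U_k^T\bH_{kk}\mathbf V_k)$ is a polynomial in $\bH_{kk}$, and it is not identically zero because $\mathbf U_k$ and $\mathbf V_k$ have rank $d$. The direct channels are independent of the cross channels, so the second condition in (\ref{eq:ia}) holds almost surely.\hfill\QED

\section{Conclusion}

Both halves of the three-user DoF theorem come from the inequalities $(2p+1)d\le\max(pN,(p+1)M)$. In the outer bound, inequality $p$ counts $2p+1$ rates against the size of one full-rank matrix. In the inner bound, it says that enough antennas remain after $p$ reductions.

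Lemma \ref{lem:reduce} uses only kernels and extensions of bases, so it holds for all cross channels and over every field. It does rely on each receiver having two interferers, which keeps $\Delta$ and $s$ fixed during the reduction. With more users these quantities change at every step, and we have not treated that setting.

\end{document}
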